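\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Ancient ovals for mean curvature flow with a contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct compact convex ancient solutions of mean curvature flow in a half-space with constant contact angle, for every acute angle and every dimension $n\ge2$. As $t\to0^-$ they shrink to a point at the Type I rate. As $t\to-\infty$ they become longer and longer, and their rescalings subconverge to a cylinder $L\times\R^{n-k}$ over a self-shrinking lens. Every $1\le k\le n-1$ occurs. No curvature pinching estimate is used. It is replaced by a third-order instability of the cylinder.

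\smallskip
\noindent\textbf{Keywords}. Mean curvature flow, contact angle, ancient solutions, lens

\smallskip
\noindent\textbf{MSC (2020)}. 53E10, 35K93, 35R35
\end{abstract}

\maketitle

\section{Introduction}

Ancient ovals are compact ancient solutions which emerge from a shrinking cylinder. They were found by Perelman for Ricci flow (\cite{Pe03}), by White and by Haslhofer and Hershkovits for mean curvature flow (\cite{Wh03}, \cite{HH16}), and by Lu and Zhou for fully nonlinear flows (\cite{LZ18}). For mean curvature flow they are now classified (\cite{ADS20}, \cite{BL25}, \cite{CDZ26}). Ancient solutions which meet a barrier orthogonally are studied in \cite{BL22} and \cite{BF26}.

This article concerns hypersurfaces which meet a hyperplane at a constant acute angle. Convex curves of this kind are well understood (\cite{S11}, \cite{BN11}). In higher dimensions Freire proved local existence and preservation of convexity (\cite{Fr10}), and Baldi, Haus and Mantegazza found a self-shrinking lens in $\R^3$ (\cite{BHM19}). We know of no earlier construction of ancient ovals at an acute angle. The constructions above all use the fact that a long initial solution eventually becomes round, which comes from a pinching estimate such as Huisken's (\cite{Hu84}). At an acute angle the pinching ratio has the wrong boundary derivative, and the shrinking lens is not umbilic. So the main task is to show that a long convex solution ever stops being long.

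We now describe the flow. Fix $\theta\in(0,\pi/2)$ and write $X=(p,z)\in\R^n\times[0,\infty)$. A \emph{drop} is a set
\[
K=\{(p,z):0\le z\le u(p)\},
\]
where $u:\R^n\to\R$ is concave, even and $\tan\theta$-Lipschitz, and the \emph{height} $b(K)=u(0)$ is positive. Let $\Omega=\{u>0\}$, and let $M$ be the graph of $u$ over $\overline\Omega$. We denote the upward unit normal of $M$ by $\nu$, the Weingarten map by $W$, and the mean curvature by $H\ge0$. A drop is \emph{smooth} if $M$ is smooth up to its boundary and $\nu_z=\cos\theta$ on $\partial M$. A \emph{solution} is a smooth family of smooth drops $K_t$ with
\begin{equation}\label{flow}
\langle\partial_tX,\nu\rangle=-H\ \text{ on }M_t,\qquad \nu_z=\cos\theta\ \text{ on }\partial M_t\subset\{z=0\}.
\end{equation}
A \emph{shrinker} is a smooth drop with $H=\langle X,\nu\rangle$, so that $\sqrt{-2t}\,K$ is a solution. A \emph{$k$-lens} is a compact $O(k)$-invariant shrinker in $\R^k\times[0,\infty)$.

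\begin{theorem}\label{main}
Let $\theta\in(0,\pi/2)$, $n\ge2$ and $1\le k\le n-1$. There is a compact, strictly convex, $O(k)\times O(n-k)$-invariant solution $K_t$, $t\in(-\infty,0)$, of \eqref{flow} which is not self-similar. As $t\to0^-$ it shrinks to the origin with $\operatorname{diam}K_t\le C\sqrt{-t}$ and $|W|\le C/\sqrt{-t}$. Along any sequence of times tending to $0$, the drops $K_t/\sqrt{-2t}$ subconverge smoothly to a compact shrinker.
\end{theorem}

\begin{proposition}\label{back}
Let $K_t$ be the solution constructed for Theorem \ref{main}, and let $\lambda_j\to\infty$. A subsequence of the flows $\lambda_j^{-1}K_{\lambda_j^2t}$ converges, locally smoothly up to the boundary, to $(\sqrt{-2t}\,L)\times\R^{n-k}$, where $L$ is a $k$-lens.
\end{proposition}

The new ingredient is an integral inequality for lenses (Proposition \ref{key}). It has two consequences. No compact shrinker with our symmetry lies near the cylinder $L\times\R^{n-k}$, and there are long convex drops whose Gaussian area is below that of the cylinder. Together these force such drops to leave the cylinder.

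\begin{remark}
$($i$)$ For $\theta=\pi/3$, take $M_t$, its mirror image in $\{z=0\}$, and the part of $\{z=0\}$ outside $\Omega_t$. These three sheets form an ancient mean curvature flow with a triple junction at $120^\circ$.

$($ii$)$ We do not prove that the compact shrinker in Theorem \ref{main} is rotationally symmetric; see \S\ref{question}.
\end{remark}

\section{Comparison principle and curvature bounds}

\subsection{The comparison principle}
Evenness of $u$ plays no role in the following standard fact.

\begin{proposition}\label{comp}
Let $K_t$ and $K_t'$ be solutions, with $K_t$ compact. If $K_{t_0}\subset K'_{t_0}$ and $M_{t_0}\cap M'_{t_0}=\emptyset$, then the same holds for as long as both solutions exist.
\end{proposition}

\begin{proof}
A first contact at a point with $z>0$ contradicts the strong maximum principle. At a first contact with $z=0$ the two hypersurfaces are tangent, because their contact angles agree. Rotate so that both are locally graphs $p_1=v(p',z,t)$ over a half-ball in $\{z\ge0\}$. Both functions solve the graphical mean curvature flow with the oblique condition
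\begin{equation}\label{obl}
v_z=-\cot\theta\,\sqrt{1+|D_{p'}v|^2}\quad\text{on }\{z=0\}.
\end{equation}
Hopf's lemma, applied to their difference, gives a contradiction.
\end{proof}

Near a point where the height is bounded below and $|W|$ is bounded, a solution is a graph of definite size with bounded second derivatives. The graph is either over a ball, or over a half-ball with the condition \eqref{obl}. Schauder theory (\cite{Li96}) then bounds all derivatives on smaller parabolic neighborhoods. We use this below without further comment.

\subsection{Existence and a curvature bound}
Along $\partial M$ we have
\[
\nu=\sin\theta\,\mathbf n+\cos\theta\,e_z,\qquad \mu=\cos\theta\,\mathbf n-\sin\theta\,e_z,
\]
where $\mathbf n$ is the outer normal of $\partial\Omega$ and $\mu$ is the outer conormal of $M$. Since $\nu_z$ is constant on $\partial M$, the vector $\mu$ is a principal direction. Let $\beta$ be its principal curvature. If $e$ is a unit principal direction tangent to $\partial M$, with curvature $\lambda$, then on a solution
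\begin{equation}\label{bdry}
\begin{gathered}
\nabla_\mu H=\cot\theta\,\beta H,\qquad \nabla_\mu W(e,e)=\cot\theta\,\lambda(\beta-\lambda),\\
\nabla_\mu W(\mu,\mu)=\cot\theta\,|W|^2
\end{gathered}
\end{equation}
(compare \cite{St96}, \cite{Fr10}). The first identity is the time derivative of the angle condition. The second follows by differentiating $W(e,\mu)=0$ along $\partial M$, using $\nabla_e\mu=\cot\theta\,We$ and the Codazzi equation. The third follows by subtraction. Note that $\nabla_\mu(\lambda/H)=-\cot\theta\,\lambda^2/H$, which is the sign that obstructs pinching.

\begin{lemma}\label{strict}
On a compact solution the minimum of the least principal curvature $\kappa_1$ is nondecreasing, and it is positive after the initial time.
\end{lemma}

\begin{proof}
The equation $(\partial_t-\Delta)W=|W|^2W$ shows that $\kappa_1$ is a viscosity supersolution of the heat equation. Suppose a smooth function $\varphi$ touches $\kappa_1$ from below at a boundary point. Choose a unit eigenvector $e$ for $\kappa_1$ which is tangent to $\partial M$ or equal to $\mu$. Then $\nabla_\mu\varphi\ge\nabla_\mu W(e,e)\ge0$ by \eqref{bdry}. A compact drop has a point where $\kappa_1>0$. Both claims now follow from the weak and strong maximum principles and Hopf's lemma.
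\end{proof}

\begin{proposition}\label{exist}
A compact, smooth, strictly convex drop $K_0$ generates a unique solution $K_t$, $0\le t<T$. It has the symmetries of $K_0$, and it shrinks to the origin at a time $T<\infty$. With $b=b(K_t)$ and $C=C(n,\theta)$ it satisfies
\begin{equation}\label{tso}
|W|\le H\le C|X|\,\big(b^{-2}+b^{-1}t^{-1/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $h$ be the support function, restricted to the cap $\{\nu\in S^n:\nu_z\ge\cos\theta\}$, and let $\phi$ be the polar angle. As in \cite{MWWX}, the contact condition is a Robin condition, and \eqref{flow} becomes
\begin{equation}\label{supp}
h_t=-\operatorname{tr}(\bar\nabla^2h+h\bar g)^{-1},\qquad \partial_\phi h=\cot\theta\,h\ \text{ at }\phi=\theta.
\end{equation}
This problem has a unique short-time solution in $C^{2+\alpha,1+\alpha/2}$, smooth for $t>0$ (\cite[Chapter 8]{Lu95}).

For \eqref{tso} we use Tso's method (\cite{Ts85}). Put $\mathcal Lf=\operatorname{tr}\big(W^2(\bar\nabla^2f+f\bar g)\big)$ and $\ell=1-\cos\theta\,\nu_z$. The functions $h$, $H=-h_t$ and $\ell$ all satisfy the Robin condition, and
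\[
H_t=\mathcal LH,\qquad h_t=\mathcal Lh-2H,\qquad \mathcal L\ell=|W|^2.
\]
Fix $t_1$ and let $\delta=\frac12 b(K_{t_1})\cos\theta$. For $t\le t_1$ we have $h-\delta\ell\ge\delta$. The function $w=H/(h-\delta\ell)$ satisfies the Neumann condition, and at a spatial maximum
\[
w_t\le w\,\frac{2H-\delta|W|^2}{h-\delta\ell}\le w^2\Big(2-\frac{\delta^2w}{n}\Big).
\]
Hence $w\le C(\delta^{-2}+\delta^{-1}t^{-1/2})$. Since $H\le wh\le w|X|$, this gives \eqref{tso}.

By \eqref{tso} and Lemma \ref{strict}, the solution continues as long as its height stays away from $0$. The time $T$ is finite by \eqref{outer} below. Finally, Lemma \ref{strict} gives $u\le b-c|p|^2$ on $\Omega_t$ with $c>0$ fixed, so the diameter tends to $0$ with the height.
\end{proof}

\subsection{Two barriers}
Fix a small spherical cap with contact angle $\theta$ which lies strictly below the cone $z=1-\tan\theta\,|p|$. Let $t_*$ be the lifespan of its flow. A drop with $u(p_0)\ge b$ lies above the cone $z=b-\tan\theta\,|p-p_0|$. By scaling and Proposition \ref{comp},
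\begin{equation}\label{inner}
u(p_0,t)\ge b>0\quad\Longrightarrow\quad (p_0,0)\in K_{t'}\ \text{ for }t\le t'<t+t_*b^2.
\end{equation}

For a horizontal unit vector $e$, the piece of a grim reaper
\[
0\le z\le\lambda^{-1}\big(\theta-\arcsin e^{\lambda(\langle p,e\rangle+\lambda t-d)}\big)
\]
solves \eqref{flow}. Let $K_0$ be compact with height $b$, and let $\rho$ be the inradius of $\Omega_0$. Since $\Omega_0$ is convex and even, it lies in a slab $\{|\langle p,e\rangle|\le\rho\}$. The barrier contains $K_0$ if $\lambda=\theta/(2b)$ and $d=\rho+C(\theta)b$. It passes the origin before time $d/\lambda$, so
\begin{equation}\label{outer}
T\le C\,b\,(\rho+b).
\end{equation}

\section{Compactness theorem for drops}

Let $\gamma=(2\pi)^{-n/2}e^{-|X|^2/2}$. The \emph{Gaussian area} of a drop is
\[
F(K)=\int_M\gamma-\cos\theta\int_\Omega\gamma
=\int_\Omega\Big(\sqrt{1+|Du|^2}\,e^{-u^2/2}-\cos\theta\Big)\gamma(p,0)\,dp .
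\]
It is unchanged when $K$ is multiplied by a Euclidean factor. By dominated convergence it is continuous under local uniform convergence of drops.

If a smooth drop moves with outward normal speed $V$, the angle condition cancels the boundary terms in the first variation, and
\begin{equation}\label{var}
\delta F=\int_M\big(H-\langle X,\nu\rangle\big)V\gamma .
\end{equation}
For a compact solution which becomes extinct at time $T$, put $\tilde K_t=K_t/\sqrt{2(T-t)}$. Then \eqref{var} gives Huisken's monotonicity formula (\cite{Hu90}):
\begin{equation}\label{mono}
\frac d{dt}F(\tilde K_t)=-\frac1{2(T-t)}\int_{\tilde M_t}\big(H-\langle X,\nu\rangle\big)^2\gamma .
\end{equation}

\begin{lemma}\label{height}
For each $\Theta'<1-\cos\theta$ there is $c>0$ such that $F(\tilde K_t)\le\Theta'$ implies $c\le b(\tilde K_t)\le c^{-1}$. The same bounds hold for every shrinker with $F\le\Theta'$.
\end{lemma}

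\begin{proof}
The flow starting from $\tilde K_t$ has lifespan $1/2$, so \eqref{inner} gives the upper bound. Suppose $b\to0$ along a sequence. Then $\rho\to\infty$ by \eqref{outer}, and therefore
\[
F\ge(e^{-b^2/2}-\cos\theta)\int_\Omega\gamma\longrightarrow1-\cos\theta,
\]
a contradiction.

Every drop is the product of a compact drop and a horizontal subspace. A horizontal plane of positive height is not a shrinker. So for a shrinker the argument applies to its compact factor.
\end{proof}

\begin{theorem}\label{cpt}
Let $K^j_t$ be solutions on intervals which exhaust $(-\infty,0)$. Suppose there are constants $c,C$ such that, on each compact time interval and for all large $j$,
\begin{equation}\label{bounds}
c\sqrt{-2t}\le b(K^j_t)\le c^{-1}\sqrt{-2t},\qquad |W|\le C|X|/(-t).
\end{equation}
Then a subsequence converges, locally smoothly up to the boundary, to a solution on $(-\infty,0)$ which satisfies \eqref{bounds}. In particular:
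\begin{enumerate}
\item[(a)] The shrinkers with $F\le\Theta'<1-\cos\theta$ form a compact set.
\item[(b)] Let a compact solution become extinct at time $0$ and satisfy \eqref{bounds} near $t=0$, or near $t=-\infty$. Then its parabolic blow-ups, or blow-downs, subconverge to $\sqrt{-2t}\,K$ for a shrinker $K$, and $F(K)$ is the corresponding limit of $F(\tilde K_t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim follows from the local derivative bounds and the Arzel\`a--Ascoli theorem. For (a), use Lemma \ref{height} and $|W|\le H\le|X|$. For (b), note that $F(\tilde K_t)$ is bounded and monotone. So the integral of \eqref{mono} over any fixed interval of rescaled time tends to $0$.
\end{proof}

By Lemma \ref{height} and \eqref{tso}, a solution from Proposition \ref{exist} with $F(\tilde K_0)\le\Theta'<1-\cos\theta$ satisfies \eqref{bounds} on the second half of its lifespan, once $T$ is shifted to $0$. The constants depend only on $n$, $\theta$ and $\Theta'$.

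From now on put $m=n-k$ and $p=(x,y)\in\R^k\times\R^m$. We say \emph{symmetric} for $O(k)\times O(m)$-invariant. The two radii of a symmetric drop are
\[
A(K)=\sup_K|y|,\qquad B(K)=\sup_K|x|.
\]
By convexity they are continuous under local convergence, with values in $(0,\infty]$.

Let $\iota$ exchange the coordinates $x_1$ and $y_1$. A symmetric function $u$ is \emph{prolate} if $u(p)\ge u(\iota p)$ whenever $y_1\ge|x_1|$. If $u$ is prolate, then so are
\begin{itemize}
\item $\sup_{p'}\big(u(p')-\tan\theta\,|p-p'|\big)$,
\item the distance to the complement of a superlevel set of $u$,
\item the support function of $\{0\le z\le u\}$.
\end{itemize}
Indeed, by evenness in $x_1$ and $y_1$ it suffices to consider points with $x_1,y_1\ge0$. If $p$ and $p'$ both satisfy $y_1\ge x_1\ge0$, then $|p-p'|\le|p-\iota p'|$ and $\langle p,p'\rangle\ge\langle p,\iota p'\rangle$. Comparing the competitors $p'$ and $\iota p'$ gives each claim.

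The heat flow also preserves prolateness, by the maximum principle for $u-u\circ\iota$ on the wedge $\{y_1\ge|x_1|\}$. The same argument applies to $h-h\circ\iota$ under \eqref{supp}. On the boundary of the cap, $h$ equals $\sin\theta$ times the support function of $\Omega$. Hence
\begin{equation}\label{BA}
B(K_t)\le A(K_t)\quad\text{for all }t,\text{ if }K_0\text{ is prolate}.
\end{equation}

\begin{lemma}\label{approx}
Every compact drop is a Hausdorff limit of smooth, strictly convex drops with the same symmetries. If the drop is prolate, they can be taken prolate.
\end{lemma}

\begin{proof}
Let $v=e^{\epsilon\Delta}u$ with $\epsilon$ small. Then $v$ is smooth, $D^2v<0$, and $|Dv|\le\tan\theta-3\eta$ on $\{v\ge0\}$ for some $\eta>0$. For small $\delta>0$, let $d$ be the distance to the boundary of $\Omega'=\{v>\delta\}$, and put
\[
v_1=\tan\theta\,d-\eta\,d^2/\operatorname{diam}\Omega'\quad\text{on }\Omega'.
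\]
Then $v_1-v=-\delta$ on $\partial\Omega'$, and $v_1-v\ge2\eta d-\delta$ in $\Omega'$. If $\delta$ is small, $v_1$ is smooth with $D^2v_1<0$ on $\{d\le2\delta/\eta\}$.

Let $\chi$ be smooth, even and convex, with $\chi(s)=|s|$ for $|s|\ge\delta/2$. The function $\frac12\big(v+v_1-\chi(v-v_1)\big)$ is nondecreasing in $v$ and in $v_1$, and it has negative definite Hessian. It equals $v_1$ near $\partial\Omega'$ and $v$ on $\{d\ge\delta/\eta\}$. So it defines a drop of the required kind. Let $\delta\to0$ and then $\epsilon\to0$.
\end{proof}

\section{Lenses and the cylinders over them}

\subsection{A lens of least Gaussian area}

\begin{lemma}\label{lens}
There is a $k$-lens which minimizes $F$ among all $k$-lenses. The minimum $\Theta$ satisfies $\Theta<1-\cos\theta$.
\end{lemma}

\begin{proof}
In dimension $k$ consider the flat cone $K$ given by $u=\epsilon(1-|p|)$. Let $G(r)$ be the Gaussian measure of the ball of radius $r$, and define $r_0$ by $G(r_0-2)=\frac12$. For $r\le r_0$ we have $F(rK)\le(1-\cos\theta+\epsilon^2)G(r_0)$. For $r\ge r_0$ we have
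\[
F(rK)\le(1-\cos\theta)G(r)+\tfrac12\epsilon^2-\tfrac12\big(1-e^{-2\epsilon^2}\big).
\]
So for small $\epsilon$ we have $F(rK)<1-\cos\theta$ for all $r>0$.

Approximate $K$ by Lemma \ref{approx}. The lifespans of the approximations lie in a compact interval, by \eqref{inner} and \eqref{outer}. Hence a close approximation generates a flow with $F(\tilde K_0)<1-\cos\theta$. Theorem \ref{cpt}(b) gives an $O(k)$-invariant shrinker with $F<1-\cos\theta$. It is not a horizontal plane, so it is compact. The minimum is attained by Theorem \ref{cpt}(a).
\end{proof}

\subsection{Identities on a shrinker}
On any shrinker $H\ge b\cos\theta>0$ and $\nabla H=WX^\top$. With $\Delta_\gamma f=\gamma^{-1}\dv(\gamma\nabla f)$, the standard identities are
\[
\Delta_\gamma X=-X,\qquad \Delta_\gamma\nu=-|W|^2\nu,\qquad \Delta_\gamma H=(1-|W|^2)H .
\]
Suppose the shrinker is invariant under the orthogonal group of a block $y$ of horizontal coordinates. Then $\nu_y=\sigma y$ for a smooth function $\sigma\ge0$. Substituting this into the identities gives
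\[
|y|^2\Delta_\gamma\sigma+\langle\nabla|y|^2,\nabla\sigma\rangle=(1-|W|^2)|y|^2\sigma .
\]
Therefore $N=\sigma/H$ satisfies the two equivalent equations
\begin{align}
\dv(\gamma H^2\nabla N)&=-\gamma H\,\langle\nabla\log|y|^2,\nabla\sigma\rangle\qquad(y\ne0),\label{N1}\\
\dv(\gamma|y|^2H^2\nabla N)&=-\gamma HN\,\langle\nabla|y|^2,\nabla H\rangle.\label{N2}
\end{align}
On $\partial M$ we have $\mu_y=\cot\theta\,\nu_y$ and $\langle X,\mu\rangle=\cot\theta\,H$. It follows that $\nabla_\mu\sigma=\cot\theta\,\sigma(\beta-\sigma)$ and $\nabla_\mu H=\cot\theta\,\beta H$, so
\begin{equation}\label{Nb}
\nabla_\mu N=-\cot\theta\,HN^2 .
\end{equation}

\subsection{The main inequality}

\begin{proposition}\label{key}
Every $k$-lens is strictly convex and satisfies
\begin{equation}\label{key1}
\int_M\big(|X|^2-k+2\big)H^2\gamma>0 .
\end{equation}
Equivalently,
\begin{equation}\label{key2}
\cot\theta\int_{\partial M}H^3\gamma<2\int_M\big(1+\langle X,\nabla\log H\rangle\big)H^2\gamma .
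\end{equation}
\end{proposition}

\begin{proof}
Parametrize the profile curve $(\rho,z)$ by arclength $s\in[0,s_1]$, starting from the apex. Write $\rho'=\cos\phi$, $z'=-\sin\phi$, $\beta=\phi'$, and
\[
\kappa=\frac{\sin\phi}\rho,\qquad \xi=\rho\cos\phi-z\sin\phi,\qquad q=|X|^2=H^2+\xi^2 .
\]
Then $H=\beta+(k-1)\kappa=\rho\sin\phi+z\cos\phi$, and
\[
H'=\beta\xi,\qquad \xi'=1-\beta H,\qquad \kappa'=(\beta-\kappa)\frac{\cos\phi}\rho,\qquad \frac{\xi\cos\phi}\rho=1-\kappa H .
\]
Since $\beta(0)=\kappa(0)=H(0)/k>0$ and $\phi$ is nondecreasing, we have $\kappa>0$. The measure $H^2\gamma$ is a constant multiple of $w\,ds$, where $w=H^2\rho^{k-1}e^{-q/2}$. The formulas above give
\begin{equation}\label{wxi}
(w\xi)'=w\big(k-q+2\beta\xi^2/H\big).
\end{equation}
Integrating this, with $\xi(s_1)=\cot\theta\,H(s_1)$, shows that \eqref{key1} and \eqref{key2} are equivalent.

\emph{Step 1. The function $N=\kappa/H$ is nonincreasing, and $\beta\ge\kappa$.} Put $\zeta=z/\sin\phi$, so that $\xi=H\cot\phi-\zeta$. Then
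\begin{equation}\label{logN}
\frac{N'}N=\frac{\beta\zeta}H-\frac{\cos\phi}\rho .
\end{equation}
Let $D=(\beta-\kappa)/H=1-kN$. Equation \eqref{N1}, with $\sigma=\kappa$, reads
\begin{equation}\label{wN}
(wN')'=-2w\,\frac{\cos^2\phi}{\rho^2}\,D .
\end{equation}
Hence $(wDD')'=wD'^2+2kw\rho^{-2}\cos^2\phi\,D^2\ge0$. As $D(0)=0$, the function $D^2$ is nondecreasing. By \eqref{logN} and $\zeta(s_1)=0$ we have $D'(s_1)>0$. This rules out both $D(s_1)<0$ and $D\equiv0$. So $D\ge0$ and $D'\ge0$ throughout. In particular the lens is strictly convex.

\emph{Step 2. A flux which vanishes at both ends.} Let $Z=1/N$ and $E=\xi-Z'$. By \eqref{logN},
\[
Z'=H\cot\phi-\frac\beta\kappa\,\zeta,\qquad E=\frac{\beta-\kappa}\kappa\,\zeta .
\]
Thus $E(0)=E(s_1)=0$. By \eqref{wN},
\[
(wZ')'=\frac{2w}H\Big(\kappa Z'^2+(\beta-\kappa)H^2\cot^2\phi\Big).
\]
Expanding the squares gives
\[
\beta\xi^2-\kappa Z'^2-(\beta-\kappa)H^2\cot^2\phi=-\beta\zeta E .
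\]
Together with \eqref{wxi} this yields
\begin{equation}\label{flux}
(wE)'=w\big(k-q-2\beta\zeta E/H\big).
\end{equation}

\emph{Step 3. Conclusion.} Step 1 and \eqref{logN} give $0\le E\le\xi$ and $0\le\beta\zeta/H\le\cos\phi/\rho$. Hence $\beta\zeta E/H\le1-\kappa H$. Integrating \eqref{flux}, we obtain
\[
\int_0^{s_1}w\,(q-k+2)\,ds=2\int_0^{s_1}w\Big(1-\frac{\beta\zeta E}H\Big)ds\ge2\int_0^{s_1}w\,\kappa H\,ds>0 .\qedhere
\]
\end{proof}

\subsection{The cylinders are isolated}
For hypersurfaces without boundary, isolation of cylindrical shrinkers is proved in \cite{CIM15}, and the obstruction coming from the quadratic Jacobi fields is studied in \cite{Zh20}. In our setting convexity allows a short direct argument.

\begin{proposition}\label{iso}
There is $\Lambda<\infty$ such that every symmetric shrinker $K$ with $F(K)\le\Theta$ either has $A(K)<\Lambda$, or equals $L\times\R^m$ for a $k$-lens $L$ with $F(L)=\Theta$.
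\end{proposition}

\begin{proof}
If $A(K)=\infty$, then $K$ splits off $\R^m$ and the second alternative holds. So suppose that $K^j$ are symmetric shrinkers with $F\le\Theta$, and that $A(K^j)$ is finite and tends to $\infty$. By Theorem \ref{cpt}(a) we may assume that $K^j\to L\times\R^m$ for a $k$-lens $L$. Then $B(K^j)$ is bounded, so $K^j$ is compact.

We work on $M^j$, with $N$ defined by the block $y$. The strong maximum principle for $\nu_{y_1}$ on $\{y_1>0\}$ shows that $N>0$ almost everywhere. Put $\omega=\gamma|y|^2H^2$ and $N_\epsilon=N+\epsilon$. Multiplying \eqref{N2} by $N_\epsilon^{-1}$ and using \eqref{Nb}, we get
\begin{equation}\label{delta}
\int\omega\,\frac{|\nabla N|^2}{N_\epsilon^2}\le\delta_j:=\cot\theta\int_{\partial M^j}\omega\sigma+\int\gamma H\,\big|\langle\nabla|y|^2,\nabla H\rangle\big| .
\end{equation}
We have $H\le|X|$, $|\nabla H|\le|X|^2$ and $|y|^2\sigma=|y||\nu_y|$. Convexity bounds the areas of $M^j$ and $\partial M^j$ in balls polynomially. So the integrals defining $\delta_j$, and those in \eqref{last} below, have uniformly small tails and pass to the limit. On the cylinder $\nu_y=0$ and $H$ does not depend on $y$. Hence $\delta_j\to0$.

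Next multiply \eqref{N2} by $N_\epsilon^{-2}$, and discard the nonnegative term $2\int\omega|\nabla N|^2N_\epsilon^{-3}$. This gives
\[
\cot\theta\int_{\partial M^j}\omega H\ge\int\gamma H\,\frac N{N_\epsilon^2}\,\langle\nabla|y|^2,\nabla H\rangle .
\]
Now $W\nabla|y|^2=2\sum_iy_i\nabla(\sigma y_i)=\sigma\nabla|y|^2+2|y|^2\nabla\sigma$. Since $\nabla H=WX^\top$, it follows that
\[
\langle\nabla|y|^2,\nabla H\rangle=H\,\big\langle X,\ N\nabla|y|^2+2|y|^2N\nabla\log H+2|y|^2\nabla N\big\rangle .
\]
We estimate the term containing $\nabla N$ by \eqref{delta} and the Cauchy--Schwarz inequality, and let $\epsilon\to0$. The result is
\begin{equation}\label{last}
\cot\theta\int_{\partial M^j}\omega H\ge\int\gamma H^2\big\langle X,\nabla|y|^2+2|y|^2\nabla\log H\big\rangle-2\Big(\delta_j\int\omega|X|^2\Big)^{1/2}.
\end{equation}
Let $j\to\infty$. On the cylinder $\langle X,\nabla|y|^2\rangle=2|y|^2$, and the integration in $y$ contributes the same positive factor to both sides. We obtain the reverse of \eqref{key2} for $L$, which is a contradiction.
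\end{proof}

\section{Construction of ancient solutions}

\subsection{Construction of the initial drops}
Perturbing a shrinker to lower its Gaussian area, so that the flow cannot return to it, is an idea of Colding and Minicozzi (\cite{CM12}). Here the gain appears only at third order.

Fix a $k$-lens $L$ with $F(L)=\Theta$. Let $\Sigma$ be its hypersurface, $U$ its graph function, and $g(x,z)$ its gauge function, so that $L=\{g\le1\}$ and $g$ is convex and $1$-homogeneous. For small $a>0$ let
\[
E_a=\{(x,y,z):z\ge0,\ g(x,z)^2+a|y|^2\le1\}.
\]
This is the convex region under a function $u_a$ on a domain $\Omega_a$. The slope of $u_a$ exceeds $\tan\theta$ near $\partial\Omega_a$. We therefore replace $E_a$ by the drop $D_a$ with graph function
\[
\bar u_a(p)=\sup_{p'\in\overline\Omega_a}\big(u_a(p')-\tan\theta\,|p-p'|\big).
\]
We have $E_a\subset D_a\subset L\times\R^m$, and $D_a\to L\times\R^m$ locally as $a\to0$. The derivative of $g^2$ with respect to $|x|^2$ is $0$-homogeneous and equals $\kappa/H$ on $\Sigma$. So for $a<\min(\kappa/H)$ the function $u_a$, extended by $-\infty$, is prolate. Then $D_a$ is prolate as well.

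\begin{lemma}\label{third}
There is $\epsilon_0\in(0,1)$ with the following property. For every $r_1<\infty$ and all sufficiently small $a$, we have $F(rD_a)<\Theta$ for $1-\epsilon_0\le r\le r_1$.
\end{lemma}

\begin{proof}
For $\varrho>0$ write $s=\varrho^2-1$, and put
\[
f(s)=F(\varrho L),\qquad Q(s)=\varrho^{k-2}\int_\Sigma H^2\,\gamma(\varrho X),
\]
where $\gamma$ is the $k$-dimensional weight. By \eqref{var}, $f'(s)=-\frac12sQ(s)$. Thus $f(s)<\Theta$ for $s\ne0$. Since $F(rD_a)\to F(rL)$ locally uniformly in $r$, it suffices to treat $|r-1|\le\epsilon_0$. Let $Q_0=Q(0)>0$. By \eqref{key1},
\[
Q_1:=Q'(0)=\frac12\int_\Sigma\big(k-2-|X|^2\big)H^2\gamma<0 .
\]

Put $R=a^{-1/8}$. The region $|y|>R$ contributes $O(e^{-R^2/4})$ to $F(rD_a)$.

\emph{Step 1. The Gaussian area of $rE_a$ over $|y|\le R$.} The slice of $rE_a$ over $y$ is $\varrho(y)L$, where $\varrho^2=r^2-a|y|^2$. That is,
\[
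s=\lambda-aP,\qquad P=|y|^2-m,\qquad \lambda=r^2-1-am .
\]
In the parametrization $(\varrho(y)X,y)$, $X\in\Sigma$, the area element is $\varrho^k\sqrt{1+H^2|D\varrho|^2}$. So the contribution of $|y|\le R$ is at most the Gaussian integral over $|y|\le R$ of
\[
f(s)+\tfrac18|Ds|^2Q(s).
\]
Up to terms of order $s^4+s^2|Ds|^2$, this function equals
\[
\Theta-\tfrac14Q_0s^2-\tfrac16Q_1s^3+\tfrac18|Ds|^2(Q_0+Q_1s).
\]
The Gaussian means of $P$, $P^2$, $P^3$, $|DP|^2$ and $P|DP|^2$ are $0$, $2m$, $8m$, $4m$ and $8m$. The terms of order $a^2$ cancel, and the contribution is at most
\begin{equation}\label{exp}
\Theta-\tfrac14Q_0\lambda^2+\tfrac13mQ_1a^3+C\big(|\lambda|^3+|\lambda|a^2+a^4\big).
\end{equation}

\emph{Step 2. Passing from $rE_a$ to $rD_a$ costs at most $Ca^{7/2}$.} Let $u$ and $\bar u$ be their graph functions, over $\Omega$ and $\bar\Omega$. On $\Omega$ we have $\bar u\ge u$. By concavity, $\bar u=u$ wherever $|Du|\le\tan\theta$. Hence $|D\bar u|\le|Du|$ almost everywhere on $\Omega$, and the integrand of $F$ does not increase there.

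It remains to estimate $\bar\Omega\setminus\Omega$. We have $u=\varrho\,U(x/\varrho)$, so on $|y|\le2R$
\[
|Du|^2=|DU|^2(x/\varrho)+O(a^2R^2).
\]
Let $p\in\bar\Omega\setminus\Omega$ with $|y|\le R$, and let $p'$ attain the supremum which defines $\bar u(p)$. Then $p'\in\Omega$, $|p-p'|\le C$ and $|Du(p')|=\tan\theta$. Since $L$ is strictly convex, $d'=\operatorname{dist}(p',\partial\Omega)$ is at most $Ca^2R^2$. Therefore
\[
\tan\theta\,\big(d'+\operatorname{dist}(p,\Omega)\big)\le\tan\theta\,|p-p'|<u(p')\le(\tan\theta+Ca^2R^2)\,d' ,
\]
and $\operatorname{dist}(p,\Omega)\le Ca^4R^4=Ca^{7/2}$. Convex sets have uniformly bounded Gaussian perimeter. So such points $p$ form a set of Gaussian measure at most $Ca^{7/2}$, on which the integrand of $F$ is bounded.

Thus $F(rD_a)$ is bounded by \eqref{exp} plus $Ca^{7/2}$. Since $Q_1<0$, this is less than $\Theta$ when $\epsilon_0$ and $a$ are small.
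\end{proof}

Let $K^a_0$ be a close approximation of $D_a$ given by Lemma \ref{approx}. Let $K^a_t$, $0\le t<T_a$, be its flow. Comparison with the cylinder $(1+\epsilon_0)L\times\R^m$ gives $2T_a\le(1+\epsilon_0)^2$. By \eqref{inner}, $T_a$ has a positive lower bound independent of $a$. So $r=(2T_a)^{-1/2}$ lies in an interval $[1-\epsilon_0,r_1]$ independent of $a$. For small $a$ and a close enough approximation we conclude:

\smallskip
\noindent(C1) $F(\tilde K^a_t)<\Theta$ for all $t$, by Lemma \ref{third} and \eqref{mono}.

\noindent(C2) $c\le b(\tilde K^a_t)\le c^{-1}$ for all $t$, with $c$ independent of $a$, by Lemmas \ref{height} and \ref{lens}.

\noindent(C3) $B(K^a_t)\le A(K^a_t)$ for all $t$, by \eqref{BA}.

\noindent(C4) $A(\tilde K^a_0)\to\infty$ as $a\to0$.

\subsection{Construction of approximate ancient solutions}
Let $\Lambda$ be as in Proposition \ref{iso}.

\smallskip
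\noindent\textbf{Claim D1.} \emph{For small $a$ there is a first time $t_a\in(0,T_a)$ with $A(\tilde K^a_{t_a})=\Lambda$.}

\begin{proof}
By Theorem \ref{cpt}(b), as $t\to T_a$ the drops $\tilde K^a_t$ subconverge to a symmetric shrinker. By (C1) and monotonicity it has $F<\Theta$, so it has $A<\Lambda$ by Proposition \ref{iso}. The claim follows from (C4) and continuity.
\end{proof}

Shift and rescale $K^a_t$ parabolically so that $T_a$ becomes $0$ and $t_a$ becomes $-\frac12$. Denote the result by $\hat K^a_t$, $t\in[\hat t_a,0)$. Then
\begin{equation}\label{norm}
A(\hat K^a_{-1/2})=\Lambda,\qquad A(\hat K^a_t)\ge\Lambda\sqrt{-2t}\quad\text{for }\hat t_a\le t\le-\tfrac12 .
\end{equation}
The next claim uses the halving argument of \cite{HH16} and \cite[\S4.2]{LZ18}.

\smallskip
\noindent\textbf{Claim D2.} \emph{There is $\Gamma$ independent of $a$ such that}
\begin{equation}\label{growth}
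A(\hat K^a_t)\le2\Lambda(-2t)^\Gamma\quad\text{for }\hat t_a\le t\le-\tfrac12 .
\end{equation}
\emph{Moreover, $\hat t_a\to-\infty$ as $a\to0$.}

\begin{proof}
Let $A$ and $b$ be the radius and the height at time $t$. By concavity, $u(0,y)\ge b/2$ when $|y|=A/2$. By (C2), $b^2\ge-2c^2t$. So \eqref{inner} gives a fixed $\delta\in(0,1)$ such that
\[
A(\hat K^a_{(1-\delta)t})\ge\tfrac12A(\hat K^a_t).
\]
Define $\Gamma$ by $(1-\delta)^\Gamma=\frac12$. Iterating, and using that $A$ is nonincreasing in time, we get \eqref{growth}.

At the initial time, $A(\hat K^a_{\hat t_a})=A(\tilde K^a_0)\sqrt{-2\hat t_a}\ge A(\tilde K^a_0)$. By (C4) and \eqref{growth}, $\hat t_a\to-\infty$.
\end{proof}

\subsection{Passing to the limit}
By (C2), \eqref{tso} and Claim D2, the flows $\hat K^a_t$ satisfy the hypotheses of Theorem \ref{cpt}. Along a sequence $a\to0$ they converge to a symmetric solution $K_t$, $t\in(-\infty,0)$, which satisfies \eqref{bounds}.

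By (C3) and \eqref{growth}, every $K_t$ is compact. By Lemma \ref{strict} it is strictly convex. Its height tends to $0$ as $t\to0$, so it becomes extinct at time $0$. With $\tilde K_t=K_t/\sqrt{-2t}$, the properties (C1), (C3) and \eqref{norm} give
\begin{equation}\label{lim}
F(\tilde K_t)\le\Theta,\qquad B(\tilde K_t)\le A(\tilde K_t),\qquad A(\tilde K_t)\ge\Lambda\ \text{ for }t\le-\tfrac12 .
\end{equation}

\section{The asymptotic limits of the ancient solutions}

\subsection{The backward limits}
Let $\lambda_j\to\infty$. By Theorem \ref{cpt}(b), a subsequence of $\lambda_j^{-1}K_{\lambda_j^2t}$ converges to $\sqrt{-2t}\,K$ for a symmetric shrinker $K$. By \eqref{lim}, $F(K)\le\Theta$ and $A(K)\ge\Lambda$. Proposition \ref{iso} shows that $K=L\times\R^m$ for a $k$-lens $L$. This proves Proposition \ref{back}.

In particular $A(K_t)/B(K_t)\to\infty$ as $t\to-\infty$, so $K_t$ is not self-similar.

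\subsection{The forward limits}
If $F(\tilde K_t)$ were identically $\Theta$, then $K_t$ would be self-similar by \eqref{mono}. Hence $\lim_{t\to0}F(\tilde K_t)<\Theta$.

Let $t_j\to0$. By Theorem \ref{cpt}(b), $\tilde K_{t_j}$ subconverges smoothly to a symmetric shrinker $K$ with $F(K)<\Theta$. By Proposition \ref{iso} and \eqref{lim}, we have $B(K)\le A(K)<\Lambda$. So $K$ is compact.

Since the sequence was arbitrary, $\operatorname{diam}K_t\le C\sqrt{-t}$ near $t=0$. Then \eqref{bounds} gives $|W|\le C/\sqrt{-t}$. This completes the proof of Theorem \ref{main}.

\subsection{A question about the final shape}\label{question}
We expect that every compact convex shrinker with an acute contact angle is rotationally symmetric. The forward limits in Theorem \ref{main} would then be $n$-lenses. For $\theta=\pi/2$ this follows from \cite{Hu90} by reflection. For acute angles that argument meets the boundary term $\nabla_\mu(\lambda/H)<0$ of \eqref{bdry}, and we leave the question open.

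\end{document}
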